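\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\bD}{\mathbf D}
\newcommand{\bT}{\mathbf T}
\newcommand{\bC}{\mathbf C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\vol}{vol}
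\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Av}{Av}

\begin{document}
\title{Prescription of the whole $p$-spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\le p\le (m-3)/2$. We determine all the sequences which occur as the
entire coexact $p$-spectrum of a connected Riemannian $m$-manifold, not
necessarily complete. The only constraint is a lower Weyl bound, and the
multiplicities are arbitrary. The metric can be taken on any closed oriented
manifold, with a singular set of dimension less than $m/2$.
\end{abstract}
\maketitle

\section{Introduction}

Singular perturbations of the metric are the main tool for deciding which
numbers can be the eigenvalues of a Laplace operator. Colin de Verdi\`ere
\cite{CdV,CdV2} combined them with a transversality argument to prescribe any
finite part of the spectrum on functions in dimension $m\ge3$. For the
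Hodge-de Rham operator, Guerini \cite{Gu} prescribed finitely many simple
eigenvalues. Ann\'e and Takahashi \cite{AT} computed the limit of the
$p$-spectrum when one part of a connected sum collapses. They deduced that any
closed manifold can imitate, up to $\eps$, the first $N$ positive eigenvalues of
the round sphere. Jammes \cite{Ja} then prescribed finitely many coexact
eigenvalues with multiplicity, for $m\ge 6$ and $1\le p\le(m-3)/2$, the first
one being simple if $p=1$.

All these results leave infinitely many eigenvalues undetermined. Infinite sets
have been prescribed as essential spectra \cite{HSS}, and as spectra of singular
operators in dimension one \cite{BK}. We know of no published description of the
entire discrete spectra of a geometric Laplacian in higher dimension. The finite
constructions cannot simply be iterated, because a piece of the manifold on
which the metric has been fixed still contributes eigenvalues of every size.

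We give such a description, in the degrees considered by Jammes, for the class
of all Riemannian manifolds. On an oriented Riemannian manifold $X$, give $d$ its
maximal domain in $L^2$. Its adjoint $d^*$ is the closure of the codifferential
$\delta$ on compactly supported forms, and $\Delta=d^*d+dd^*$ is selfadjoint
\cite{BL}. This is the usual operator if $X$ is closed or complete. It has
absolute boundary conditions if $X$ is the interior of a compact manifold with
boundary. The \emph{coexact $p$-spectrum} is the spectrum of $d^*d$ on the
closure of $\delta C_c^\infty(\Lambda^{p+1}T^*X)$. The \emph{positive
$p$-spectrum} is the spectrum of $\Delta$ on the $p$-forms orthogonal to its
kernel. It is the union of the coexact spectra of degrees $p$ and $p-1$. When we
say that a spectrum \emph{is} $(\lambda_k)$, we mean that there is an orthonormal
basis of eigenforms with these eigenvalues.

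\subsection{The results}
Consider a sequence $0<\lambda_1\le\lambda_2\le\dots\to\infty$. We say that it
satisfies $(W_m)$ if there are $C,c>0$ such that
\[
 \#\{k:\ \tau\le\sqrt{\lambda_k}\le\tau+C\}\ \ge\ c\,\tau^{m-1}
 \qquad\text{for all large }\tau .
\]
The necessity of this condition is a standard consequence of the local Weyl law.

\begin{prop}\label{A}
If the coexact $p$-spectrum of a Riemannian $m$-manifold, $p<m$, is a sequence
tending to infinity, then this sequence satisfies $(W_m)$.
\end{prop}

Our work is to prove the converse.

\begin{prop}\label{B}
Let $M$ be a closed connected oriented manifold of dimension $m\ge 2n+3$, where
$n\ge1$. For $p=1,\dots,n$, let $(\lambda^p_k)_k$ satisfy $(W_m)$. There are a
compact set $S\subset M$ of topological dimension at most $n+1$, and a smooth
metric of finite volume on the connected dense open set $M- S$, whose coexact
$p$-spectrum is $(\lambda^p_k)_k$ for every $p=1,\dots,n$.
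\end{prop}

Together they give the main theorem.

\begin{theo}\label{C}
Let $1\le p\le(m-3)/2$. A sequence $0<\lambda_1\le\lambda_2\le\dots\to\infty$ is
the coexact $p$-spectrum of a connected Riemannian manifold of dimension $m$ if
and only if it satisfies $(W_m)$. For $2\le p\le(m-3)/2$, the same condition
characterizes the positive $p$-spectra of the Hodge-de Rham operator.
\end{theo}

\begin{rem}
We do not claim that the metrics are complete, and we control neither their
conformal class nor the kernel of $\Delta$. The problem remains open for smooth
metrics on closed manifolds, where the heat and wave traces impose many more
conditions. The proof does not apply to functions.
\end{rem}

\subsection{Applications}
By Proposition \ref{A}, the coexact spectra of a closed manifold of dimension at
least $m$ satisfy $(W_m)$ in degrees $p\le n$. So, at the price of a singular
set, the imitation of the sphere in \cite{AT} is possible with $N=\infty$ and
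$\eps=0$.

\begin{coro}
Let $M$ and $n$ be as in Proposition \ref{B}. Let $M'$ be any closed Riemannian
manifold of dimension at least $m$, for instance a round sphere. Some $M-S$
carries a metric with the same positive $p$-spectrum as $M'$ for all
$2\le p\le n$, and with the same coexact $1$-spectrum.
\end{coro}

Repeating $m_k$ times the number $k^{2/m}$ gives the following.

\begin{coro}
Let $1\le p\le n$ and let $(m_k)_{k\ge1}$ be any sequence of positive integers.
Some $M-S$ carries a metric whose $k$-th distinct coexact eigenvalue of degree
$p$ has multiplicity $m_k$, for every $k$.
\end{coro}

The idea of the proof is to keep the whole spectrum exact at every step. The
operator is geometric outside an open set $U$ which meets every geodesic, and in
$U$ it is coupled to auxiliary variables. At each step finitely many of these
variables are replaced by geometry, and $U$ is made smaller. The set $S$ is the
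intersection of the sets $U$.

Several ideas come from elsewhere. The replacement of a nonlocal energy by a
local one is inspired by Camar-Eddine and Seppecher \cite{CS} and by the
electromagnetic circuits of Milton and Seppecher \cite{MS}. The conformal
collapse of a subdomain is used in \cite{Ja}. The condition on geodesics is the
control condition of Rauch and Taylor \cite{RT}. Our stability result extends
the transversality method of \cite{CdV2} to infinitely many eigenvalues, by an
averaging like that of Weinstein \cite{We}.

\section{Choice of the metric}

Forms and Hilbert spaces are real. We write $U'\Subset U$ if
$\overline{U'}\subset U$, so that $M\Subset M$. The degree $p$ runs over
$1,\dots,n$ and is omitted from the notation. We put $q=m-p-1$, so that
$q\ge n+2$ and $q>m/2$.

Let $\cH_g$ be the space of coexact $L^2$ forms of degree $p$ on $(M,g)$. A
\emph{system supported in} an open set $O$ is an operator
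\[
 T:\cH=\cH_g\oplus\R^{a}\to L^2(\Lambda^{p+1})\oplus\R^{b},\qquad
 T(\phi,h)=(d\phi,\,Y\phi+Hh),
\]
where $H$ is injective and $(Y\phi)_j=\la\phi,\delta\beta_j\ra$. Here $\beta_j$
and $\delta\beta_j$ are in $L^2$ and have compact support in $O$. The operator
$d$ itself is a system. The operator $A=(T^*T)^{1/2}$ has a compact inverse. For
$U$ open we put
\[
 \cE(U)=\overline{\delta C_c^\infty(U)}\oplus\R^a,\qquad\text{so that}\qquad
 \cE(U)^\perp=\{(\phi,0):\ d\phi=0\text{ in }U\}.
\]
If $U\Subset O$, every form in $\overline{\delta C_c^\infty(U)}$ is $\delta\beta$
for some $\beta\in L^2$ with compact support in $O$. This follows from Hodge
theory on an intermediate smooth domain.

\subsection{Thin sets}\label{thin}
In a chart, take a relatively compact open set $\Omega$ and a cut-off function
$\chi$ equal to $1$ near $\overline\Omega$. For small $\gamma,r>0$ let
$E=r(\mathbb Z+[-\gamma,\gamma])$. Let $\kappa:\R\to\R$ be smooth, with
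$0\le\kappa'\le3$, equal to the nearest point of $r\mathbb Z$ on $E$, and equal
to the identity where $\dist(t,r\mathbb Z)\ge2\gamma r$. Letting $\kappa$ act on
each coordinate, we put
\begin{align*}
 F(x)&=x+\chi(x)(\kappa(x)-x),\\
 Z&=\{x\in\Omega:\ \dist(x_j,r\mathbb Z)<\gamma r/2
     \text{ for at least $m-n-1$ indices }j\}.
\end{align*}
We call $Z$ a \emph{grid}. The map $F$ sends a neighbourhood of $\overline Z$
into finitely many $(n+1)$-planes. Hence $F^*\omega=0$ there if
$\deg\omega\ge n+2$.

\begin{lem}\label{grid}
Fix $\gamma$ and let $r\to0$.
\begin{enumerate}
\item[(a)] For a continuous form $\omega$ we have
$\limsup\|F^*\omega-\omega\|\le C\sqrt\gamma\,\|\omega\|$. The constant is
independent of $\gamma$ and uniform under rotations of the coordinates.
\item[(b)] For a $(p+1)$-form $\beta\in C_c^\infty(\Omega)$ there are
$\beta_r\in C_c^\infty(Z)$ with $\delta\beta_r\rightharpoonup\delta\beta$ weakly
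in $L^2$.
\item[(c)] Let $K\subset\Omega$ be compact and $\eps>0$. There are $m$ rotations
of the coordinates such that, for all small $r_1,\dots,r_m$, every geodesic
segment of length $\eps$ starting in $K$ meets one of the corresponding grids.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The map $F$ tends uniformly to the identity and $dF$ is bounded. Moreover
$dF=1+O(r)$ outside a periodic set of density $O(\gamma)$.

(b) Let $\pi(t)=r\pi_1(t/r)$, where $\pi_1$ is smooth, $\pi_1(t+1)=\pi_1(t)+1$,
and $\pi_1'$ is supported where $\dist(t,\mathbb Z)<\gamma/2$. Let $\pi$ act on
each coordinate and put $*\beta_r=\pi^*(*\beta)$. This form has degree
$q\ge m-n-1$, so it is supported in $Z$. For every smooth $\omega$ we have
$\pi^*\omega\rightharpoonup\omega$, and we apply this to $\omega=d*\beta$.

(c) Take a real trigonometric polynomial on $\R^m/\mathbb Z^m$ which has
positive mean and is negative outside $(-\gamma/4,\gamma/4)^m$. Call a direction
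good if it is orthogonal to none of the nonzero frequencies. On a compact set of
good directions, the averages over long segments converge uniformly to the mean.
So all segments of some fixed length meet this cube. The bad directions lie in
finitely many hyperplanes. Hence, for $m$ generic rotations, the unit sphere is
covered by $m$ compact sets, each good for one rotation. Finally, a geodesic
segment of length $O(r)$ is straight up to $O(r^2)$.
\end{proof}

We shall use (a) in the following way.

\smallskip
$(*)$ \emph{Fix finitely many charts, and finitely many smooth forms $\omega$ of
degree at least $n+2$. Choose $\gamma$ small, and then successive grids with
$1\gg r_1\gg r_2\gg\cdots$. Put $F=F_1\circ F_2\circ\cdots$. Then $F^*\omega$
vanishes near the closures of all the grids, and $F^*\omega$, $dF^*\omega$ are as
close as we wish to $\omega$, $d\omega$ in $L^2$.}

\smallskip\noindent
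We may add finitely many disjoint smooth arcs to the grids. For this we compose
with a map which retracts a thin tube onto each arc, is the identity outside the
doubled tube, and has bounded derivative. The final map $F$ is close to the
identity. It sends a neighbourhood of the closed grids and the arcs into a set of
finite $(n+1)$-dimensional measure.

\subsection{Closed geodesics}
A metric is \emph{aperiodic} if the unit vectors tangent to closed geodesics form
a set of measure zero.

\begin{lem}\label{aper}
If every geodesic of $g$ meets the open set $O$, there are aperiodic metrics
arbitrarily $C^\infty$-close to $g$ and equal to $g$ outside $O$.
\end{lem}

\begin{proof}
Let $g_s=\exp(\sum s_jf_j)g$ for $s\in[0,1]^{\mathbb N}$. Here the
$f_j\in C_c^\infty(O)$ span a $C^1$-dense subspace, and are so small that the
series converges in $C^\infty$ and all geodesics still meet $O$. Fix an initial
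direction, and suppose that its $g_s$-geodesic is closed with least period $t$.
It passes exactly once through some point of $O$. A conformal variation with
nonzero normal derivative, concentrated near that point, moves the direction
reached at time $t$ transversally to the flow. So some $f_j$ does the same. When
the other parameters are fixed, the pairs $(s_j,t)$ at which the geodesic closes
with this transversality are isolated. By Fubini's theorem the geodesic is closed
for a null set of $s$. By Fubini's theorem again, almost every $g_s$ is aperiodic.
\end{proof}

We use two forms of the Weyl law on a closed manifold \cite{Ho,DG,Iv}. They hold
for the Laplacian on forms, whose principal symbol is scalar. First, for an
orthonormal basis of coexact eigenforms $\phi_k$ with eigenvalues $a_k^2$, and a
smooth function $\chi$,
\begin{equation}\label{weyl1}
 \sum_{a_k\le\tau}\|\chi\phi_k\|^2=c_{m,p}\,\tau^m\!\int\chi^2+O(\tau^{m-1}),
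 \qquad c_{m,p}>0 .
\end{equation}
Second, for an aperiodic metric the counting function of all $p$-forms has
remainder $o(\tau^{m-1})$. Thus, for any fixed $C_1$ and large $\tau$,
\begin{equation}\label{weyl2}
 \#\{k:\ \tau\le a_k\le\tau+C_1\}\le C(m)\,C_1\vol(g)\,\tau^{m-1}.
\end{equation}

\subsection{Every system is a limit of metrics}

\begin{pro}\label{real}
Let $O$ be connected, and let a system $T$ on $(M,g)$ supported in $O$ be given in
each degree $p\le n$. There are smooth metrics $g_i$, equal to $g$ outside $O$,
with $\limsup\vol(g_i)\le\vol(g)$, and linear maps $I_i$ from the pairs
$u=(\phi,h)$, with $\phi$ any smooth $p$-form, to $\dom d$, with these properties.
Norms of forms indexed by $i$ are taken for $g_i$.
\begin{enumerate}
\item[(a)] $I_iu=\phi$ outside $O$, $\|I_iu\|\to\|u\|$ and $\|dI_iu\|\to\|Tu\|$.
\item[(b)] If $h=0$ and $d\phi=0$ in $O$, then $I_iu-\phi$ is exact.
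\item[(c)] For $\Psi\in\dom T^*$ there are smooth $(p+1)$-forms $v_i$ with
$\|v_i\|\to\|\Psi\|$, $\|\delta v_i\|\to\|T^*\Psi\|$ and
$\la\delta v_i,I_iu\ra\to\la T^*\Psi,u\ra$ for all $u$.
\end{enumerate}
\end{pro}

\begin{proof}
After orthogonal changes of variables, the rows of $Y\phi+Hh$ are
\[
 \int d\phi\wedge\eta_j+s_jh_j,\qquad \eta_j=*\beta_j .
\]
Either $s_j>0$, or there is no variable $h_j$ and we put $s_j=0$. For $\Psi=(v,y)$
let $\Xi=*v+\sum y_j\eta_j$. Then
$\|T^*\Psi\|^2=\|d\Xi\|^2+\sum s_j^2y_j^2$. By density we may take $\Xi$ smooth.

For fixed $(\phi,h,\Xi,y)$, the limits in the statement are continuous in
$\eta_j\in L^2$. So we may assume that each $\eta_j$ is a nonempty finite sum of
terms $\pm c_0 1_{Q_l}\,dx_{I_l}$, repetitions being allowed. The $Q_l\Subset O$
are coordinate cubes, any two equal or with disjoint closures. We construct $Iu$,
a $q$-form $\Xi'$ which will be $*v_i$, and a metric. All errors will be
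arbitrarily small, uniformly for data bounded in some fixed $C^k$ norm.

\emph{1. Concentration on sheets.} Let $F$ be the map of \S\ref{thin}, applied
around each cube with $\chi=1$ near the cube. For all the terms $l$, of all rows
and degrees, choose disjoint sets $E_l$ in the interior of $E$. Each is a periodic
union of closed intervals, scaled with $r$. Let $\theta_l$ be the product over
$k\in I_l$ of the forms $\varrho_l(x_k)dx_k$, where $\varrho_l$ is the multiple of
$1_{E_l}$ with mean $1$. Two sets $I_l$ always intersect, so in a given cube the
$\theta_l$ have disjoint supports.

On $Q_l$, both $\theta_l$ and $F^*dx_{I_l}$ are pull-backs of $dx_{I_l}$ by
uniformly Lipschitz maps which are $O(r)$-close to the identity. Their difference
is therefore $dP_l$ with $P_l=O(r)$. Take $\zeta_l\in C_c^\infty(Q_l)$ equal to $1$
near a slightly smaller cube $Q_l'$, depending only on $Q_l$. We place the faces
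of $Q_l'$ at interior points of $E$ outside all the $E_{l'}$. Put
\[
 \Xi'=F^*\Xi+\sum_j y_j\sum_{l\text{ in row }j}\pm c_0\,d(\zeta_lP_l),
 \qquad\text{so that}\qquad d\Xi'=F^*d\Xi .
\]
Let $\cS$ be the set of interior points of the cubes $Q'_l$ having at least
$m-n-1$ coordinates in the interior of $E$. Choose $\gamma$ small, then
$Q_l-Q_l'$ thin, then $r$ small. The set $\cS$ has small volume. Outside $\cS$,
the forms $F^*\phi$, $dF^*\phi$, $\Xi'$, $d\Xi'$ are $L^2$-close to $\phi$,
$d\phi$, $*v$, $d\Xi$.

In $\cS$ we have $\Xi'=\sum\pm y_jc_0\theta_l$. It is carried by disjoint boxes
$\sigma\times B$, where $\sigma$ is a $(p+1)$-disk and $B$ is a $q$-cube. On a box
of row $j$ it equals $y_j\eps\,\theta$, where $\eps=c_0r^q$ and $\theta$ is a
constant volume form of $B$ of mass $1$. Orient $\sigma$ accordingly. The sum of
$\eps\int_\sigma dF^*\phi$ over the boxes of row $j$ is a Riemann sum, and it is
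close to $\int d\phi\wedge\eta_j$.

\emph{2. Connected sums.} Join the components of $\cS$ by arcs in $O$ which avoid
the closed boxes. Cut off $\Xi'$ in their $\rho$-neighbourhood. This changes
$\Xi'$ and $d\Xi'$ by $O(\rho^{(m-3)/2})$ in $L^2$. Adding thinner tubes to $\cS$,
we may thus assume that $\cS$ is connected.

In $\cS$, join the disks $\sigma$ of row $j$ by thin tubes
$\mathbb S^p\times[0,1]$, respecting orientations. Since the codimensions are at
least $3$, we obtain disjoint submanifolds $\Sigma_j$. They are connected because
$p\ge1$. The normal framings extend over the tubes, so there are disjoint
neighbourhoods $\Sigma_j\times B$ which coincide with the boxes near
$\partial\Sigma_j$.

In a ball $\Delta$ interior to $\Sigma_j$, choose a ball $\Delta_1$ and,
disjoint from it, a ball $\Delta_2$ with an exterior collar
$\mathbb S^p\times[0,1]$. Let $t$ be the collar coordinate, extended by $0$ on
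$\Delta_2$ and by $1$ elsewhere. In $\cS$, redefine $\Xi'$ as $y_j\eps\,t\,\theta$
on $\Sigma_j\times B$ for the rows of its own degree, and as $0$ elsewhere. This
changes nothing near $\partial\cS$. Put $G_j=(\Sigma_j-\Delta_2)\times B$.

\emph{3. The maps $I$.} Deform $F$ inside $\cS$ so that, near each
$\Sigma_j\times B$, it factors through the projection to $\Sigma_j$ and is
constant on $\Delta\times B$. No change is needed near $\partial\Sigma_j$. Near
$\Sigma_j\times B$ the form $F^*\phi$ is then the pull-back of a form $\alpha$ on
$\Sigma_j$ which vanishes on $\Delta$. Let $\rho_j$ be a cut-off function of the
normal variables, equal to $1$ on $B$ and supported near it. We obtain $Iu$ from
$F^*\phi$ by the following corrections, for each row $j$ of each degree $p$.

If $\deg\phi=p$, put $c_j=\eps\int_{\Sigma_j}d\alpha+s_jh_j$. It is close to the
$j$-th row of $Y\phi+Hh$. The form $d\alpha$ vanishes near $\partial\Sigma_j$,
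where $F$ has rank at most $p$. As $\Sigma_j$ is connected, there is a $p$-form
$\alpha'$, compactly supported in its interior and linear in $(d\alpha,h_j)$, with
\begin{align*}
 d(\alpha+\alpha')&=(c_j/\eps)\,\omega_1\quad\text{on }\Sigma_j-\Delta_2,\\
 \alpha+\alpha'&=(s_jh_j/\eps)\,\omega_2\quad\text{on the collar}.
\end{align*}
Here $\omega_1$ is a volume form of $\Delta_1$, extended by $0$, and $\omega_2$ is
a volume form of $\mathbb S^p$, oriented as a boundary of $\Sigma_j-\Delta_2$.
Both have mass $1$. We add $\rho_j\alpha'$.

If $\deg\phi=p+1$, then $\alpha$ vanishes near $\partial\Sigma_j$. So
$\alpha=d\alpha''$ outside $\Delta_2$, with $\alpha''$ compactly supported and
linear in $\alpha$. We subtract $d(\rho_j\alpha'')$.

In the other degrees we make no correction. Property (b) is clear. On $G_j$, all
the forms $Iu$ and $dIu$ are pulled back from $\Sigma_j$. Those which are nonzero
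have degree at most $p$, except for $(c_j/\eps)\omega_1$.

\emph{4. The metric.} Let $a\to0$. We keep $g$ outside $\cS$. On
$\cS-\bigcup G_j$ we take $a^2g$. There $\Xi'$ and $d\Xi'$ vanish, while the norms
of $Iu$ and $dIu$ tend to $0$ because $n+1<m/2$.

On $G_j$ we take $a^2g_\Sigma+b^2g_B$. Here $g_B$ has volume form $\theta$, and
$g_\Sigma$ has volume form $\omega_1$ on $\Delta_1$. On the collar, $g_\Sigma$ is
the product of $dt^2$ and a metric with volume form $\omega_2$. The squared norm
of a $k$-form pulled back from $\Sigma_j$ is multiplied by $a^{p+1-2k}b^q$. That
of its product with $\theta$ is multiplied by $a^{p+1-2k}b^{-q}$. We choose
\[
 b^q=\eps^2a^{p+1}\ \text{ on }\Delta_1,\qquad
 b^q=\mu\,a^{p-1}\ \text{ on the collar},\qquad
 b^q=a^p\ \text{ elsewhere},
\]
with $\mu=\eps^2/s_j^2$, or $\mu$ very large if $s_j=0$.

The volume of $G_j$ tends to $0$. In the degree of row $j$, the contributions of
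$G_j$ to
\[
 \|Iu\|^2,\quad \|dIu\|^2,\quad \|\Xi'\|^2,\quad \|d\Xi'\|^2,\quad
 \int dIu\wedge\Xi'
\]
tend to $h_j^2$, $c_j^2$, $y_j^2$, $s_j^2y_j^2$ and $c_jy_j$. If $s_j=0$, the first
tends to $0$ and the fourth is arbitrarily small. In the other degrees all
contributions tend to $0$. These are the required values.

The metric so obtained is measurable, bounded, and has bounded inverse. We
approximate it, boundedly and almost everywhere, by smooth metrics equal to $g$
outside $O$. Finally we smooth $\Xi'$.
\end{proof}

\section{Small eigenvalues}

The metrics $g_i$ may have many small eigenvalues which do not come from $T$. We
remove them, for the moment, by a term of finite rank.

\begin{pro}\label{small}
In Proposition \ref{real}, let $O$ have smooth, possibly empty, boundary. There
are systems $T_i=(d,Y_i)$ on $\cH_i=\cH_{g_i}$, supported in $O$, and unitary maps
$\Gamma_i:\cH\to\cH_i$ with the following properties.
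\begin{enumerate}
\item[(a)] The $k$-th eigenvalue of $A_i$ tends to that of $A$. It is at least
$ck^{1/m}$, with $c>0$ independent of $i$ and $k$.
\item[(b)] $\Gamma_i$ sends an ordered eigenbasis of $A$ to an ordered eigenbasis
of $A_i$.
\item[(c)] $\|\Gamma_iu-I_iu\|\to0$ for smooth $u\in\cH$, and
$\|\delta v_i-\Gamma_iT^*\Psi\|\to0$.
\item[(d)] If $O\Subset U$ and $f\in\cE(U)$, then
$\dist(\Gamma_if,\cE_i(U))\to0$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $\Pi$ and $\Pi_i$ be the projections onto $\cH$ and $\cH_i$. A smooth $u\in\cH$
can be written $T^*\Psi$, and Proposition \ref{real} gives
$\|I_iu-\delta v_i\|\to0$. So $I_iu$ is asymptotically coexact. Since $I_i$
preserves closed forms, $\|\Pi_iI_iu\|\to\|\Pi u\|$ for every smooth pair $u$.

Let $\cZ$ be the space of forms in $\dom d$ which vanish in $O$. Modulo its closed
elements, it is the domain of the coexact problem on $M-O$ with relative boundary
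conditions. This problem has compact resolvent and eigenvalues at least
$ck^{2/m}$, and smooth forms with compact support are dense in its domain. Let
$\cF$ be a space of smooth pairs of finite dimension $N$, containing forms which
are closed in $O$ and span $H^p(O)$. Put
\[
 V=\Pi(\cF+\cZ),\qquad V_i=\Pi_i(I_i\cF+\cZ).
\]
By Proposition \ref{real}(b), the map $\Pi(u+z)\mapsto\Pi_i(I_iu+z)$ is well
defined. It preserves the energy up to a uniform factor $1+o(1)$, since $I_i$
changes nothing outside $O$. The norm of the image is at most $C(\|u\|+\|z\|)$,
and it tends to $\|\Pi(u+z)\|$ for smooth $z$. By compactness this convergence is
uniform on sets of bounded energy.

Hence the eigenvalues of $\|d\cdot\|^2$ on $V_i$ tend to those of $\|T\cdot\|^2$ on
$V$, which are at least those of $A^2$. By the min-max principle, the $k$-th one is
also at least $c(k-N)^{2/m}$ for $k>N$. Using the first fact for $k\le2N$ and the
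second for $k>2N$, we get a lower bound $c'k^{2/m}$ for large $i$, with $c'$
independent of $\cF$. Now let $\cF$ increase slowly with $i$, so that the spaces
$\cF\cap\cH$ exhaust a core of $T$. The eigenvalues on $V_i$ then tend to those of
$A^2$.

The space $V_i$ contains, with finite codimension, all the coexact forms of
$\dom d$ which are closed in $O$. So it is the annihilator in $\cH_i\cap\dom d$ of
a sequence $f_1,f_2,\dots$ in $\delta C_c^\infty(O)$. Take
$Y_i\phi=L(\la\phi,f_1\ra,\dots,\la\phi,f_L\ra)$. As $L\to\infty$, the eigenvalues
of $T_i^*T_i$ increase to those on $V_i$, by monotone convergence of closed forms
\cite{Si}. For given $i$, all but finitely many of them already satisfy the bound
in (a) with $Y_i=0$, by the Weyl law and the bound on the volume. A large $L$
therefore gives (a).

On the core, $\Pi_iI_i$ asymptotically preserves both the norm and the energy. As
the eigenvalues converge, it asymptotically carries each eigenspace of $A$ onto the
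corresponding sum of eigenspaces of $A_i$, by induction on the eigenvalue. This
gives $\Gamma_i$ satisfying (b) and (c). It also gives
$\|A_i\Pi_iI_iu-\Gamma_iAu\|\to0$ on the core.

For (d), let $\psi$ and $\psi_i$ be the form components of $TA^{-2}f$ and
$T_iA_i^{-2}\Gamma_if$. By what precedes, $\psi_i\to\psi$ and $\Gamma_if\to f$ in
$L^2(M-O)$. Let $\chi$ vanish near $\overline O$ and equal $1$ near $M-U$. Then
$\delta(\chi\psi_i)\to\delta(\chi\psi)$. Moreover
$\Gamma_if-\delta(\chi\psi_i)\in\cE_i(U)$ and $f-\delta(\chi\psi)\in\cE(U)$. So
$\delta(\chi\psi)\in\cE(U)$. This means that
$*\delta(\chi\psi)\in\overline{dC_c^\infty(U)}$, a condition independent of the
metric in $O$. Thus $\delta(\chi\psi)\in\cE_i(U)$.
\end{proof}

\section{Estimates and tools}

\subsection{Models}
Put $\tau_k=\sqrt{\lambda_k}$. Let $\cK_0=\ell^2$, with basis $(e_k)$, and
$\cK_1=\ell^2\oplus\cN$, where the first factor has basis $(e_k')$. The space $\cN$
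is auxiliary, and we enlarge it whenever we need new directions. Put
\[
 \bT e_k=\tau_ke_k',\qquad
 \bD=\begin{pmatrix}0&\bT^*\\ \bT&0\end{pmatrix}\text{ on }\cK=\cK_0\oplus\cK_1,
 \qquad \Pi_\tau=1_{\{|\bD|>\tau\}} .
\]
The words even and odd refer to this grading, and $\ker\bD=\cN$. Let $\cO$ be the
space of bounded odd symmetric operators on $\cK$.

A \emph{class} is the projection $\bC$ onto the span of the $e_k,e_k'$ with $k$ in
a given residue class modulo $4$. By $(W_m)$ there is $C_1$ such that, in every
degree, each class has at least $c\tau^{m-1}$ values $\tau_k$ in $[\tau,\tau+C_1)$
for large $\tau$. Put $t_0=10^{-7}/C_1$ and
\[
 \Av V=\frac1{2t_0}\int_{-t_0}^{t_0}e^{it\bD}Ve^{-it\bD}dt,\qquad
 \nu(K)=\|\Av(KK^*)\|^{1/2}.
\]
The map $\Av$ preserves $\cO$. The function $\nu$ is a seminorm on operators with
values in $\cK$, with $\nu(K)\le\|K\|$ and $\nu(KK')\le\nu(K)\|K'\|$. The seminorm
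$\nu_\infty(K)=\lim_{\tau\to\infty}\nu(\Pi_\tau K)$ vanishes on compact operators.

For a system, let $D=\left(\begin{smallmatrix}0&A\\A&0\end{smallmatrix}\right)$ on
$\cH\oplus\cH$, and let $P_U$ be the projection onto $\cE(U)^\perp\oplus\cH$. The
\emph{defect} of an even map $J=J_0\oplus J_1:\cH\oplus\cH\to\cK$ which preserves
the domains is $R(J)=\bD J-JD$. We use the same notation for maps between two
systems. An \emph{embedding} is such a map which is isometric and has bounded
defect. It is a \emph{model outside $U$} if $R(J)P_U=0$. We put
$\cX=\ker(P_UJ^*)$. A model is \emph{regular} if:
\begin{enumerate}
\item[(R1)] $\nu_\infty(J)<1/100$;
\item[(R2)] for some class $\bC$, the operators $(1-\bC)J$ and $(1-\bC)R(J)$ are
compact;
\item[(R3)] every compact $V\in\cO$ is a norm limit of operators
$[\bD,\Lambda]+W$, where $\Lambda$ is even and skew-symmetric, $\Lambda$ and
$[\bD,\Lambda]$ are compact, and $W\in\cO$ has finite rank and range in $\cX$.
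\end{enumerate}
Write $x\otimes y=x\la y,\cdot\ra$. For $x\in\cK_0$ and $y\in\cN$, the operator
$x\otimes y+y\otimes x$ is such a commutator. So (R3) depends on $\cX$ only modulo
$\cN$, and it persists when $\cX$ grows.

\subsection{Stability}
The next proposition corrects an approximate model into an exact one. The error
need not be small, provided that it escapes to high frequencies.

\begin{pro}\label{stab}
Let $J$ be a regular model outside $U$. Let $J_i$ be embeddings of some systems,
satisfying {\rm(R2)} for a class $\bC$. Suppose that $R(J_i)=B_i+E_i$, with both
terms odd, $B_iP_{U_i}=0$ and $(1-\bC)E_i$ compact. Suppose also that:
\begin{enumerate}
\item[(H1)] $J_iJ_i^*\to JJ^*$ strongly, and each $x$ in a dense subset of
$\cX\cap\cK_0$ is a weak limit of vectors $x_i\in\cX_i=\ker(P_{U_i}J_i^*)$;
\item[(H2)] $\limsup\nu(\Pi_\tau J_i)\le1/20$ for some $\tau$;
\item[(H3)] $\|E_i\|\le5C_1$, and $E_iJ_i^*$ and its adjoint tend strongly to $0$.
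\end{enumerate}
For large $i$ there are even skew-symmetric $\Lambda_i$, tending strongly to $0$,
with $\|\Lambda_i\|\le100\,t_0\|E_i\|+o(1)$, such that $e^{\Lambda_i}J_i$ is a
model outside $U_i$ satisfying {\rm(R2)} and {\rm(R3)}. Its defect is $B_i$
multiplied on the left by a bounded operator, plus a compact operator.
\end{pro}

\begin{proof}
\emph{The linear equation.} Put $G=J_iJ_i^*$. In this part we only assume
$\nu(\Pi_\tau J_i)\le1/10$ and (H1). We construct, for large $i$, uniformly bounded
linear maps $V\mapsto(\Lambda,W)$ on $\cO$ such that
\begin{equation}\label{lin}
 V=[\bD,\Lambda]+W,\qquad \ran W\subset\cX_i,\qquad WJ_i\text{ is compact}.
\end{equation}
If $V_i\to0$ strongly, then $\Lambda_i$ and $W_i$ will tend strongly to $0$, with
\begin{equation}\label{lin2}
 \|\Lambda_i\|\le4t_0\|V_i\|+o(1),\qquad\|W_i\|\le2\|V_i\|+o(1).
\end{equation}

Let $\Pi'=\Pi_0-\Pi_\tau$, which has finite rank. Put
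$\mathsf MV=\Pi_\tau(\Av V)\Pi_\tau$ and $\mathsf LV=\Pi'(\Av V)\Pi'$. Integration
in $t$ writes $V-\Av V$ as the commutator of $\bD$ with an operator of norm at most
$t_0\|V\|$. The off-diagonal blocks of $\Av V$ for the decomposition
$\ran\Pi_\tau\oplus\ran\Pi'\oplus\cN$ are commutators too, as one sees by applying
resolvents of $\bD$. The block on $\cN$ vanishes by oddness. So
\[
 V=[\bD,\Lambda(V)]+\mathsf LV+\mathsf MV,\qquad
 \|\Lambda(V)\|\le t_0\|V\|+C_\tau\|V\bD^{-1}\Pi_0\|,
\]
and $\bD^{-1}\Pi_0$ is compact. Define
\[
 V^0=V,\qquad W^k=(1-G)(\mathsf MV^k)(1-G),\qquad V^{k+1}=\mathsf MV^k-W^k .
\]
Then $V^{k+1}=G(\mathsf MV^k)+(1-G)(\mathsf MV^k)G$. The Cauchy-Schwarz inequality
in $t$ gives
\[
 \|\mathsf MV^{k+1}\|\le2\nu(\Pi_\tau J_i)\,\|\mathsf MV^k\|
 \le\tfrac15\|\mathsf MV^k\| .
\]
Summing over $k$ solves \eqref{lin} up to the remainder
$\mathsf R_iV=\sum_k\mathsf LV^k$. It lies in the finite-dimensional space
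$\Pi'\cO\Pi'$ and has norm at most $4\|\Pi_0(\Av V)\Pi_0\|$. As $G$ converges
strongly, all these operations preserve strong convergence to $0$. For such
sequences $\|\mathsf R_iV_i\|\to0$, and \eqref{lin2} holds for the sums.

It remains to solve \eqref{lin} for $V$ in a basis of $\Pi'\cO\Pi'$. By (R3), write
$V=[\bD,\Lambda]+W+V'$, with $V'$ compact and small, and $W$ a finite sum of terms
$x\otimes y+y\otimes x$. Here $x$ is in the dense set of (H1), and
$y\in\cX\cap\cK_1=\ker J_1^*$. Define $W_i$ by replacing $x$ with the even part of
$x_i$, and $y$ with $(1-G)y$, which tends to $y$. Then
$\|\Pi_0\Av(W-W_i)\Pi_0\|\to0$. Indeed, if $y$ is an eigenvector of $\bD$, then
$\Av(y\otimes w)=y\otimes f(\bD)w$ with $f$ vanishing at infinity, and
$\Pi_0f(\bD)$ is compact. The general case follows by density.

Applying the previous construction to $V'+W-W_i$, we solve \eqref{lin} on
$\Pi'\cO\Pi'$ up to a linear remainder of norm at most $1/2$. A Neumann series
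removes it. This proves \eqref{lin} and \eqref{lin2}. The solution maps preserve
compactness, so they give (R3) for $\cX_i$. They also preserve the closed algebra
$\mathcal A$ of the operators $V$ such that $V-\bC V\bC$ is compact.

\emph{The nonlinear equation.} We omit $i$. The operator $J^*R(J)$ is odd and
symmetric, and $B$ vanishes on the odd part. So $J^*B=E^*J-J^*E$ on the even part.
We may therefore replace $B$ by $(1-G)B$. This multiplies $\|E\|$ by at most $3$
and keeps the strong convergence. Now $J^*E$ is symmetric, and
\[
 V=-EJ^*-JE^*+GEJ^*\ \in\ \cO\cap\mathcal A
\]
satisfies $VJ=-E$ and tends strongly to $0$.

For $Z\in\cO$, let $(\Lambda,W)$ solve \eqref{lin} with left side $Z$. Then
\[
 e^{-\Lambda}\bD e^{\Lambda}=\bD+Z-W+\mathsf N(Z),\qquad
 \mathsf N(Z)=\int_0^1\bigl(e^{-s\Lambda}(Z-W)e^{s\Lambda}-(Z-W)\bigr)ds .
\]
Consequently
\[
 R(e^\Lambda J)=e^\Lambda\bigl(B-WJ+(Z+\mathsf N(Z)-V)J\bigr).
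\]
Since $WJP_{U_i}=0$, it is enough to solve $Z+\mathsf N(Z)=V$.

Consider sequences $Z_i$ which tend strongly to $0$ and satisfy
$\|Z_i\|\le2\|V_i\|+o(1)$. By \eqref{lin2} and the choice of $t_0$, the map
$Z\mapsto V-\mathsf N(Z)$ preserves this set. It is a contraction of ratio $1/2$
for the seminorm $\limsup_i\|Z_i\|$. Iterate it from $0$, a number of times tending
slowly to infinity with $i$. We obtain embeddings $e^{\Lambda_i}J_i$ which satisfy
(H1) and the bound $1/10$ on $\nu$, and whose errors $E_i$ tend to $0$ in norm.

Start again from these embeddings. The solution maps are uniformly bounded, so for
each large $i$ the ordinary contraction principle gives an exact solution of norm
$o(1)$. The product of the two exponentials is the required $e^{\Lambda_i}$. It
lies in $1+\mathcal A$, which gives (R2). The linear part of the proof, applied to
the corrected embeddings, gives (R3).
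\end{proof}

\subsection{High frequencies}

\begin{lem}\label{tail}
There are $v_0,\ell>0$, depending only on $m$ and the sequences, with the
following property. Let $g$ be aperiodic with $\vol(g)<v_0$. Let the open set $U$
be \emph{blocking}, that is, let it meet every closed geodesic segment of length
$\ell$. For every class $\bC$ and every $\tau$ there is an embedding $K$ of the
system $d$, with range in $\ran\bC\Pi_\tau$, such that
\[
 \nu_\infty(K)\le1/500,\qquad \|R(K)P_U\|_{\rm ess}\le2C_1 .
\]
\end{lem}

\begin{proof}
Put $L=10^6$, $\alpha=\pi/t_0$ and $\ell=10^{-4}/(L\alpha)$. Choose $w\ge0$ in
$C_c^\infty(U)$ with positive integral along every segment of length $\ell$. Let
$\mathcal G$ generate the geodesic flow $\Phi_t$, and put
\[
 b_0=\int_0^\ell\exp\Bigl(-s\int_0^tw\circ\Phi_{t'}\,dt'\Bigr)dt .
\]
Then $\mathcal Gb_0=-1+swb_0+\exp(-s\int_0^\ell w\circ\Phi_t\,dt)$. Let $b$ be the
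part of $b_0$ which is odd in the covector. We have $|b|\le\ell$, and for large $s$
the function $1+\mathcal Gb$ is as small as we wish outside the support of $w$.

The conclusions are insensitive to finite rank. So we may replace $\cH$ by a
spectral subspace of finite codimension on which $A$ is large, and send the
remaining eigenvectors to unused basis vectors. Let $\mathsf B$ be the compression
to $\cH$ of a real skew-symmetric pseudodifferential operator of order $0$ with
scalar principal symbol $ib$. Put
\[
 \tilde A=\bigoplus_{|j|\le L}(A+j\alpha),\qquad
 K_0=(2L+1)^{-1/2}(e^{j\alpha\mathsf B})_{|j|\le L},\qquad
 K_1'=\tilde A^{-1}K_0A .
\]
The map $K_0$ is isometric. The operator $R=\tilde AK_0-K_0A$ has order $0$, and
its principal symbol on coexact forms is
\[
 (2L+1)^{-1/2}\bigl(j\alpha(1+\mathcal Gb)e^{ij\alpha b}\bigr)_{|j|\le L} .
\]
Since $\sum j=0$, the operator $K_0^*R$ has order $-1$. As
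$K_1'=K_0-\tilde A^{-1}R$, the operator $K_1'^*K_1'-1$ has order $-2$. Let $K_1$ be
the isometric part of the injective map $K_1'$. Modulo compact operators,
\[
 K_1\equiv K_0,\qquad \tilde AK_1-K_0A\equiv0,\qquad \tilde AK_0-K_1A\equiv2R .
\]
Let $\zeta\in C_c^\infty(U)$ be a cut-off function equal to $1$ on the support of
$w$. Multiplication by $\zeta$ is compact on $\cE(U)^\perp$, whose elements are
harmonic in $U$. So the essential norm of $R$ on $\cE(U)^\perp$ is as small as we
wish.

By \eqref{weyl2}, if $v_0$ is small, every large interval $[\tau',\tau'+C_1)$
contains fewer eigenvalues of $\tilde A$ than values $\tau_k$ of the class. So we
can identify an eigenbasis of $\tilde A$ with vectors $e_k$, and likewise $e_k'$,
of the class, moving each eigenvalue by at most $C_1$. This gives $K$ and the bound
on its defect.

If $\mathsf B$ were $0$ and the eigenvalues were not moved, $\nu(K_0\oplus K_0)$
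would be $(2L+1)^{-1/2}$, because $e^{ij\alpha t}$ has mean zero on $[-t_0,t_0]$ for
$j\ne0$. Hence $\nu_\infty(K)\le(2L+1)^{-1/2}+L\alpha\ell+C_1t_0\le1/500$.
\end{proof}

The next embedding is cruder, but it needs only a uniform bound on the counting
function.

\begin{lem}\label{stiff}
Let the eigenvalues of $A$ satisfy $a_k\ge ck^{1/m}$. For every class $\bC$ and
every $\tau$ there is an even isometry $K$, with range in the sum of
$\ran\bC\Pi_\tau$ and of new directions of $\cN$, such that
\[
 \bT^*K_1=K_0A,\qquad\|\bT K_0u\|\le C\|Au\|,\qquad\nu(\Pi_0K)\le1/100 .
\]
The constant $C$ depends only on $c$, $\tau$ and the sequences.
\end{lem}

\begin{proof}
Let $L=10^6$ and let $s_0$ be large. To an eigenvector $u_k$ with
$2^s\le a_k<2^{s+1}$ we assign $L$ basis vectors of the class. The $j$-th one has
its value in $[2^{s+s_0+2j},2^{s+s_0+2j+1})$. The interval $[2^{s'},2^{s'+1})$
contains at least $c'2^{ms'}$ values, and it is requested at most
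$C'2^{m(s'-s_0)}$ times. So all these vectors can be taken distinct.

Let $K_0u_k$ be their sum divided by $\sqrt L$. The vector
$a_k(\bT^*)^{-1}K_0u_k\in\ell^2$ has norm at most $1$. We complete it to a unit
vector $K_1u_k$ by a new direction of $\cN$. Different $k$ give orthogonal invariant
subspaces. In each of them the frequencies are very far apart and the coefficients
are at most $L^{-1/2}$, so that $\nu(\Pi_0K)\le 10L^{-1/2}$.
\end{proof}

\subsection{Finite propagation}

\begin{lem}\label{fps}
Let $T$ be supported in $O\Subset U_1\Subset U_2$. Let $f$ be even, constant on
$[-\sigma,\sigma]$, and such that $|f^{(j)}(t)|\le C_j|t|^{-j}$ for all $j\ge0$.
Then $f=f^\flat+f^\sharp$, where
\[
 f^\flat(A)\,\cE(U_2)^\perp\subset\cE(U_1)^\perp,\qquad
 \|(1+A)^Nf^\sharp(A)\|\le C_N'\sigma^{-N}\quad\text{for all }N.
\]
The $C_N'$ depend only on the $C_j$ and on $\rho=\dist(U_1,M-U_2)$.
\end{lem}

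\begin{proof}
Let $d\phi=0$ in $U_2$. For $|t|<\rho$ the form $\phi(t)=\cos(t\sqrt\Delta)\phi$ is
closed in $U_1$. Hence $Y\phi(t)=0$, and $(\phi(t),0)=\cos(tA)(\phi,0)$. Define
$f^\flat$ by multiplying $\hat f$ by an even cut-off function supported in
$(-\rho,\rho)$. Integration by parts shows that, away from $0$, all Schwartz
seminorms of $\hat f$ are $O(\sigma^{-N})$.
\end{proof}

\section{Proof of Proposition \ref{B}}

A \emph{stage} $(g,U,J)$ consists of an aperiodic metric $g$ with $\vol(g)<v_0$, a
connected open set $U$, and in each degree a regular model $J$ of the system $d$
outside some blocking set $U_0\Subset U$.

\subsection{The first stage}
Take $U_0=U=M$ and, by Lemma \ref{aper}, an aperiodic metric of small volume. Let
$K$ and $K'$ be given by Lemmas \ref{stiff} and \ref{tail}, for two different
classes and $\tau=i$. Put
\[
 J_i=K1_{\{A\le\sigma_i\}}+K'1_{\{A>\sigma_i\}},\qquad
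 E_i=R(K')P_M1_{\{A>\sigma_i\}},
\]
with $\sigma_i$ large. Proposition \ref{stab} applies with the limit $J=0$, the
embedding of the zero space, which is trivially regular. It gives a stage.

\subsection{The inductive step}

\begin{pro}\label{step}
Let $(g,U,J)$ be a stage, and let $N\ge1$ and $\eps>0$. Fix finitely many
$(p+1)$-forms $w\in C_c^\infty(M-\overline U)$. There is a stage $(g',U',J')$, with
$U'\Subset U$ and $g'=g$ outside $U$, such that:
\begin{enumerate}
\item[(a)] $\|J_0'\delta w-J_0\delta w\|\le\eps$ for the given $w$;
\item[(b)] for each $k\le N$ there is $v\in C_c^\infty(M-\overline{U'})$ with
$\|v\|\le1+\eps$ and $\|J_0'\delta v-\tau_ke_k\|\le\eps$;
\item[(c)] a smooth map, $\eps$-close to the identity for a fixed distance on $M$,
sends $\overline{U'}$ into a set of finite $(n+1)$-dimensional measure.
\end{enumerate}
\end{pro}

\begin{proof}
Choose $U_0\Subset O\Subset U_1\Subset U_2\Subset U$, with $O$ a connected smooth
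domain. By compactness, $U_0$ meets all the segments of some length $\ell'<\ell$.
The metrics and open sets below are common to all degrees.

\emph{1. A system which contains $e_1,\dots,e_N$.} Through $dA^{-1}$, regard $J_1$
as defined on exact forms. Then $\bT^*J_1=J_0\delta$. The operator
$R_0=\bT J_0-J_1d$ is bounded, vanishes on $\cE(U_0)^\perp$, and satisfies
$J_1^*R_0=0$. Since the defect is bounded, $JJ^*$ preserves $\dom\bD$.

Let $\cV_0$ and $\cV_1$ be spanned by the $(1-JJ^*)e_k$ and by the $(1-JJ^*)e_k'$,
$k\le N$. Then $\bT^*\cV_1\subset\ran J_0\oplus\cV_0$, and the projection of
$\bT^*\cV_1$ to $\cV_0$ is onto. Fix $c<1$ close to $1$, and an isometry $\iota$ of
$\cV_1$ into new directions of $\cN$. For $h\in\cV_0$ and $y\in\cV_1$ put
\begin{gather*}
 T(\phi,h)=\bigl(d\phi,\ c\,{\rm pr}_{\cV_1}(R_0\phi+\bT h)\bigr),\\
 \hat J_0(\phi,h)=J_0\phi+h,\qquad
 \hat J_1(\psi,y)=J_1\psi+cy+\sqrt{1-c^2}\,\iota y .
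\end{gather*}
This $T$ is a system supported in $O$, and $\bT^*\hat J_1=\hat J_0T^*$. From now on
$\cH$ and $A$ refer to $T$, and $A_g$ refers to $d$.

Restrict $\hat J_1$ to $\ran T$, identified with $\cH$ by $TA^{-1}$. We obtain a
model $\hat J$ of $T$ outside $U_0$. Conditions (R1) and (R2) are unchanged. The
space $\cX\cap\cK_0$ is unchanged too. As $c<1$, every vector orthogonal to
$\ran J_1$ is congruent modulo $\cN$ to a vector orthogonal to $\ran\hat J_1$. So
$\hat J$ is regular.

For $k\le N$ put $u_k=\hat J_0^*e_k$ and
$\Psi_k=(J_1^*e_k',\,c^{-1}(1-JJ^*)e_k')$. Then
\begin{equation}\label{low}
 \hat J_0u_k=e_k,\qquad T^*\Psi_k=\tau_ku_k,\qquad\|\Psi_k\|\le1/c .
\end{equation}
Apply Propositions \ref{real} and \ref{small} to $T$. Let $v_{k,i}$ be the forms
associated with $\Psi_k$. Every segment of length $\ell'$ for $g_i$ meets $O$. So by
Lemma \ref{aper} we may take the $g_i$ aperiodic from the start.

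\emph{2. A partition of unity.} Let $\chi^2+\tilde\chi^2=1$, with $\chi=0$ and
$\tilde\chi=1$ near $\overline O$, and $\tilde\chi\in C_c^\infty(U_1)$. For
$u\in\cH_i$ write $(\psi,y)=T_iA_i^{-2}u$, so that $u=T_i^*(\psi,y)$. Put
\begin{align*}
 \Phi_0u&=\delta(\chi\psi)\in\cH_g, & \Phi_1&=A_g^{-1}\Phi_0A_i,\\
 \tilde\Phi_0u&=T_i^*(\tilde\chi\psi,y)\in\cH_i, &
 \tilde\Phi_1&=A_i^{-1}\tilde\Phi_0A_i .
\end{align*}
We claim that, uniformly in $i$,
\begin{equation}\label{ims}
 \Phi^*\Phi+\tilde\Phi^*\tilde\Phi=1+A_i^{-1}O(1)A_i^{-1},\qquad
 R(\Phi)=O(1),\qquad R(\tilde\Phi)=O(1).
\end{equation}
Indeed $\Phi_0u=\chi u-\iota_{\nabla\chi}\psi$, and likewise for $\tilde\Phi_0$. In
the sum of the squared norms the cross terms cancel, which gives the first formula
on the even part. On the odd part, let $\phi=A_i^{-1}u$. Then $\|\Phi_1u\|$ and
$\|\tilde\Phi_1u\|$ are the norms of the projections of $\chi\,d\phi$ and
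$(\tilde\chi\,d\phi,Y_i\phi)$ onto $\ran d$ and $\ran T_i$. These two vectors are
within $O(\|\phi\|)$ of $d(\chi\phi)$ and $T_i(\tilde\chi\phi)$, so the squared
norms lose only $O(\|\phi\|^2)$.

The defects vanish on the odd part. On the even part they are given by the
projections of $[d\delta,\chi]\psi$ and $[d\delta,\tilde\chi]\psi$. These
commutators have order one, and they are supported in a fixed compact subset of
$U_1-\overline O$. There $g_i=g$, $d\psi=0$ and $\delta\psi=u$. Interior elliptic
estimates finish the proof of \eqref{ims}.

These formulas also show that, if $u=A_i^2u'$ with $u'\in\cE_i(U_1)^\perp$, then on
the even part
\begin{equation}\label{loc}
 \tilde\Phi_0u=0,\qquad R(\Phi)u=0,\qquad R(\tilde\Phi)u=0,\qquad
 \Phi_0u\perp\cE(U_1).
\end{equation}

\emph{3. A model for $T_i$.} Let $\bC$ be the class of $\hat J$, and let
$\bC^a,\bC^b,\bC^c$ be the other three. We make five choices in order. Each
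parameter is taken large with respect to the previous choices, and $o(1)$ refers
to this iterated limit.
\begin{enumerate}
\item[(i)] Choose $\tau$. Let $\hat J^\tau$ be the isometric part of
$(1-(1-\bC)\Pi_\tau)\hat J$. By (R2), the operator
$\hat J^*(1-\bC)\Pi_\tau\hat J$ and its commutator with $D$ tend to $0$ in norm. So
$\hat J^\tau\to\hat J$ and $R(\hat J^\tau)\to R(\hat J)$ in norm. Let $K^a$ be given
by Lemma \ref{tail} for $g,U_0,\bC^a,\tau$.
\item[(ii)] Choose $\sigma$.
\item[(iii)] Choose $i$. Let $K^b$ be given by Lemma \ref{stiff} for
$A_i,\bC^b,\tau$. Its constant is independent of $i$, by Proposition \ref{small}(a).
\item[(iv)] By Lemma \ref{grid}(c), choose a finite union of grids
$Z'\Subset U_1$ which meets every segment of length $\ell-\ell'$ for $g_i$ starting
in $\overline O$. Then $Z'$ is blocking. By $(*)$, applied to the forms $*v_{k,i}$,
we may assume that the $v_{k,i}$ vanish near $\overline{Z'}$. Let $K^c$ be given by
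Lemma \ref{tail} for $g_i,Z',\bC^c,\tau$. As $A_i-A_{g_i}$ is compact, $K^c$ has the
same properties as an embedding of $T_i$.
\item[(v)] Choose $\sigma'$.
\end{enumerate}
Take even smooth functions with $\theta_1^2+\theta_2^2+\theta_3^2=1$ and
$|\theta_l^{(j)}(t)|\le C_j|t|^{-j}$, supported respectively in $|t|\le2\sigma$, in
$\sigma\le|t|\le2\sigma'$ and in $|t|\ge\sigma'$. Write $\theta_l$ for
$\theta_l(A_i)$, and put
\[
 J^\sharp=\hat J^\tau\Gamma_i^*\theta_1+K^a\Phi\theta_2
          +K^b\tilde\Phi\theta_2+K^c\theta_3 .
\]
So the low frequencies keep their old model, and the very high ones are embedded
using $g_i$. In between, the part outside $O$ is embedded using $g$, and the
remainder is sent to higher frequencies.

The four ranges are orthogonal. By \eqref{ims},
$J^{\sharp*}J^\sharp=1+\theta_2A_i^{-1}O(1)A_i^{-1}\theta_2$, and its inverse square
root has the same form. Also $\|\bD J^\sharp\theta_2A_i^{-1}\|$ is bounded in terms
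of the choices (i). Replacing $J^\sharp$ by its isometric part thus changes it, and
its defect, by operators of finite rank and norm $o(1)$. We make this replacement.

Put
\[
 E^0=R(K^a)P_{U_0}\Phi\theta_2+R(K^c)P_{Z'}\theta_3 .
\]
We claim that
\begin{equation}\label{main}
 \|(R(J^\sharp)-E^0)P_{U_2}\|=o(1).
\end{equation}

The first term of $J^\sharp$ has defect $R(\hat J)\theta_1(A)\Gamma_i^*+o(1)$, and
$R(\hat J)^*$ has range in $\cE(U_1)$. By Lemma \ref{fps}, the operator
$\theta_1(A)R(\hat J)^*$ is within $o(1)$ of an operator of finite rank with range
in $\cE(U_2)$, independent of $i$. Proposition \ref{small}(d) shows that this term
contributes $o(1)$.

For the two middle terms there is nothing to prove on the odd part. Let
$u\in\cE_i(U_2)^\perp$ be a unit vector in the even part. Lemma \ref{fps}, applied
to $\theta_2(t)/t^2$, gives $\theta_2u=A_i^2u'+u''$, with $u'\in\cE_i(U_1)^\perp$ and
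$\|A_iu''\|=o(1)$. By \eqref{loc}, the vector $A_i^2u'$ contributes nothing to
\eqref{main}. By \eqref{ims} and Lemma \ref{stiff}, the vector $u''$ contributes
$o(1)$.

The last term contributes $R(K^c)(1-P_{Z'})\theta_3P_{U_2}$. This tends to $0$ as
$\sigma'\to\infty$, by Lemma \ref{fps}. So \eqref{main} holds.

Put $B=(R(J^\sharp)-E^0)(1-P_{U_2})$ and $E=R(J^\sharp)-B=E^0+o(1)$. Modulo finite
rank we have $J^\sharp\equiv K^c$, $R(J^\sharp)\equiv R(K^c)$ and
$B\equiv R(K^c)(1-P_{Z'})$. So the compactness assumptions of Proposition
\ref{stab} hold for the class $\bC^c$. We check (H1)--(H3), with limit $\hat J$,
along a sequence of choices realizing the iterated limit.

For fixed $u$ and $x$ we have
\begin{equation}\label{conv}
 J^\sharp\Gamma_iu\to\hat Ju,\qquad \|J^{\sharp*}x-\Gamma_i\hat J^*x\|\to0 .
\end{equation}
With Proposition \ref{small}(d) this gives (H1), for
$x_i=x-J^\sharp P_{U_2}J^{\sharp*}x$.

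By \eqref{ims}, $\|A_g^{-1}\Phi\theta_2\|=O(1/\sigma)$. So the product of a fixed
compact operator with $\Phi\theta_2$ is $o(1)$, and the same holds with $\theta_3$.
Hence $\|E\|\le4C_1+o(1)$. For the same reason, the limit superior in (H2) is at
most $\frac1{100}+\frac1{500}+\frac1{100}+\frac1{500}$ for a suitable fixed
threshold. Finally, $E^0$ has range in $\ran\Pi_\tau$, and $E^0J^{\sharp*}x\to0$ by
\eqref{conv}. This gives (H3).

We obtain models $J''=e^\Lambda J^\sharp$ of $T_i$ outside $U_2$, with
$R(J'')P_{Z'}$ compact. They are regular, since
$\nu_\infty(J'')\le1/500+\|\Lambda\|<1/100$. By \eqref{low}, \eqref{conv} and
Proposition \ref{small}(c),
\[
 J_0''\delta v_{k,i}\to\tau_ke_k,\qquad J_0''\delta w\to J_0\delta w .
\]
For the second limit, note that $\|I_i\delta w-\delta w\|\to0$ by Proposition
\ref{real}(a). Fix a late member of the sequence and put $g'=g_i$.

\emph{4. Return to the system $d$.} The map $J_1''$ is defined on $\ran T_i$, which
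has finite codimension in $\ran d\oplus\R^b$. Extend it isometrically by new
directions of $\cN$, and then restrict it to $\ran d$. We get
$\bT^*J_1''=J_0''\delta$. The even defect changes by the finite rank operator
$J_1''(0,Y_i\,\cdot)$, which vanishes on $\cE(O)^\perp$. Modulo $\cN$, the space
$\cX$ can only grow. So $J''$ is now a regular model of $d$ for $g'$ outside $U_2$,
and $R(J'')P_{Z'}$ is still compact.

\emph{5. Shrinking the open set.} Cover $\overline{U_2}$ by finitely many coordinate
domains $\Omega\Subset U$. Let $Z''$ be a union of grids in them, chosen as in $(*)$
for the forms $*v_{k,i}$. We keep $\gamma$ fixed and let the scales, denoted
together by $r$, tend to $0$.

The compact operator $R(J'')P_{Z'}$ vanishes on the odd part and on
$\cE(U_2)^\perp$, and its range is orthogonal to $\ran J_1''$. So it is a norm limit
of finite sums $\sum z_j\otimes f_j$, with $f_j\in\delta C_c^\infty(U_2)$ and
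$z_j\in\dom\bT^*\cap\ker J_1''^*$. By Lemma \ref{grid}(b) and a partition of unity,
there are $f_{j,r}\in\cE(Z'')$ with $f_{j,r}\rightharpoonup f_j$. Keep $J_0''$, and
replace $J_1''$, regarded again as a map on $\cH_{g'}$, by the isometric part of
\[
 J_1''+Q,\qquad Q=\sum z_j\otimes A_{g'}^{-1}(f_j-f_{j,r}).
\]
As $A_{g'}^{-1}$ is compact, $\|Q\|$ and $\|\bT^*Q\|$ tend to $0$, while $QA_{g'}$
stays bounded. Since $J_1''^*Q=0$, taking the isometric part means multiplying by
$(1+Q^*Q)^{-1/2}$, and this changes the defect by $o(1)$. The new defect is therefore
\[
 R(J'')(1-P_{Z'})+\sum z_j\otimes f_{j,r},
\]
plus a compact error of arbitrarily small norm. The displayed operator vanishes on
$\ran P_{Z'\cup Z''}$.

Apply Proposition \ref{stab} with limit $J''$ and with the open sets $Z'\cup Z''$.
The weak approximation in (H1) is again Lemma \ref{grid}(b). We obtain a regular
model $J'$ outside the blocking set $Z'\cup Z''$, as close in norm to $J''$ as we
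wish.

Finally, take a small neighbourhood of $\overline{Z'\cup Z''}$ with finitely many
components, and join these by thin tubes around arcs in $U$. This gives a connected
set $U'\Subset U$. By $(*)$ and the remark following it, we can make the $v_{k,i}$
vanish near $\overline{U'}$ at an arbitrarily small cost. The composition of all the
maps $F$ used in (iv) and here gives (c).
\end{proof}

\subsection{Passage to the limit}
Apply Proposition \ref{step} repeatedly, with $N=j$ and $\eps=2^{-j}$ at the $j$-th
step. We get stages $(g_j,U_j,J^j)$, and forms $v_{k,j}$ for $k\le j$. At each step,
include among the forms $w$ all the forms $v_{k,j}$ already constructed. Include
also more and more members of countable $C^1$-dense subsets of the spaces
$C_c^\infty(M-\overline{U_l})$ already defined.

Put $S=\bigcap\overline{U_j}$ and $X=M-S$. The $g_j$ are eventually constant on each
compact subset of $X$. They define a smooth metric on $X$ of volume at most $v_0$.
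A compact set of finite $(n+1)$-dimensional measure has dimension at most $n+1$. So
has a compact set which, for every $\eps$, maps into such a set with fibres of
diameter less than $\eps$ \cite{HW}. Thus $\dim S\le n+1\le m-2$ by (c). Such a set
is nowhere dense and does not disconnect $M$ \cite{HW}.

By (a), $J_0^j\delta w$ converges for every $w\in C_c^\infty(X)$. The limit is an
isometry
\[
 J_0:\overline{\delta C_c^\infty(X)}\to\ell^2 .
\]
By (a) and (b), $J_0\delta v_{k,j}\to\tau_ke_k$ as $j\to\infty$. So $J_0$ is onto.
The forms $\phi_k=J_0^*e_k$ are therefore an orthonormal basis of the coexact forms
of $X$, and $\delta v_{k,j}\to\tau_k\phi_k$.

The identity $J_0^j\delta=\bT^*J_1^j$ gives $|\la\phi_k,\delta w\ra|\le\tau_k\|w\|$
for all $w\in C_c^\infty(X)$. Hence $\phi_k$ is in the maximal domain of $d$, and
$\|d\phi_k\|\le\tau_k$. On the other hand,
\[
 \la v_{k,j},d\phi_k\ra=\la\delta v_{k,j},\phi_k\ra\to\tau_k,\qquad
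 \limsup_j\|v_{k,j}\|\le1 .
\]
It follows that $v_{k,j}\to d\phi_k/\tau_k$ in $L^2$. The $v_{k,j}$ have compact
support in $X$, so $d\phi_k\in\dom d^*$ and $d^*d\phi_k=\tau_k^2\phi_k$. This proves
Proposition \ref{B}. \qed

\section{Proof of Theorem \ref{C}}

\subsection{Necessity}
We prove Proposition \ref{A}. Embed a small ball of $X$ isometrically in a closed
$m$-manifold. Let $0\le\chi\le1$ be a nonzero smooth function supported in the ball.
On the closed manifold, let $V_\tau$ be spanned by the coexact eigenforms with
$\tau\le a_k\le\tau+C$.

By \eqref{weyl1}, for a large fixed $C$, the quadratic form $\|\chi\phi\|^2$ has
trace at least $\tau^{m-1}$ on $V_\tau$, and $\dim V_\tau\le C'\tau^{m-1}$. So
$\|\chi\phi\|^2\ge\|\phi\|^2/(2C')$ on a subspace of dimension at least
$\tau^{m-1}/2$.

For $\phi$ in this subspace, $u=\delta(\chi\,d\Delta^{-1}\phi)$ belongs to
$\delta C_c^\infty(X)$. Elliptic estimates give
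$\|u-\chi\phi\|=O(\tau^{-1})\|\phi\|$ and $\|(\Delta-\tau^2)u\|=O(\tau)\|\phi\|$. By
the spectral theorem, $X$ has at least $\tau^{m-1}/2$ coexact eigenvalues within
$O(\tau)$ of $\tau^2$. This is $(W_m)$. The positive $p$-spectrum contains the
coexact one, so it satisfies $(W_m)$ as well.

\subsection{Sufficiency}
For the coexact spectrum, apply Proposition \ref{B} with $n=p$. For the positive
spectrum, with $p\ge2$, note that $(\lambda_{2k})$ and $(\lambda_{2k-1})$ both
satisfy $(W_m)$. Prescribe them as the coexact spectra of degrees $p$ and $p-1$.
\qed

\end{document}
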